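\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Degenerate complex $k$-Hessian equations]{A short proof of the second-order estimate for degenerate complex $k$-Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyu proved that the second-order estimate of Hou-Ma-Wu for the complex $k$-Hessian equation holds independently of $\inf f$ when $f^{3/(2k-2)}\in C^{2,1}$ and $k\geq5$.
We give a short, self-contained proof, valid for $k\geq4$, in which one application of Newton's inequality replaces the case analysis on the eigenvalues.
One further algebraic lemma extends the estimate to $k=2,3$.
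\end{abstract}

\maketitle

\section{Introduction}

The complex Hessian equations connect the Poisson equation with the complex Monge-Amp\`ere equation solved by Yau \cite{Yau}.
On a compact K\"ahler manifold $(M,\omega)$ of complex dimension $n$, and for $2\leq k\leq n$, they read
\begin{equation}\label{eq}
\binom{n}{k}(dd^{c}u+\omega)^{k}\wedge\omega^{n-k}=f\omega^{n}.
\end{equation}
Write locally $\omega=dd^{c}g$, and put $w:=u+g$ and $W:=(g_{i\bar j})^{-1}(w_{i\bar j})$.
Then \eqref{eq} becomes
\[
\sigma_{k}(W)=f,
\]
where $\sigma_{k}(W)$ is the $k$-th elementary symmetric function of the eigenvalues of $W$, that is, the sum of its principal $k\times k$ minors.
We say that $u$ is \emph{$k$-admissible} if these eigenvalues lie everywhere in
\[
\Gamma_{k}:=\{\lambda\in\mathbb{R}^{n}:\ \sigma_{1}(\lambda)>0,\dots,\sigma_{k}(\lambda)>0\}.
\]

To treat the \emph{degenerate} equation, in which $f$ may have zeros, one needs estimates for $f>0$ that do not involve $\inf_{M}f$.
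Hou-Ma-Wu \cite{HMW} bounded $\Delta u$ by $C(\sup_{M}|\nabla u|^{2}+1)$ in terms of the $C^{2}$ norm of $f^{1/k}$, and Dinew-Ko{\l}odziej \cite{DK} deduced a gradient bound from this by blow-up.
Dinew-Pli\'s-Zhang \cite{DPZ} obtained the same second-order estimate for $f^{1/(k-1)}\in C^{1,1}$, and Lyu \cite[Theorem 1.1]{Lyu} obtained it for $f^{3/(2k-2)}\in C^{2,1}$ when $k\geq5$.
There are more recent approaches by Guo-Song \cite{GS} and Huang-Zhang-Zhang \cite{HZZ}, but their second-order bounds depend on a positive lower bound for $f$.

Our purpose is to give a simpler proof of Lyu's theorem.
The proof covers $k=4$ as well.

\begin{theorem}\label{main}
Suppose that $4\leq k\leq n$, that $f>0$, and that $f^{3/(2k-2)}\in C^{2,1}(M)$.
Then every $k$-admissible solution $u\in C^{4}(M)$ of \eqref{eq} satisfies
\begin{equation}\label{est}
\sup_{M}\Delta u\leq C\Big(\sup_{M}|\nabla u|^{2}+1\Big),
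\end{equation}
with $C$ depending only on $n$, $k$, $(M,\omega)$, $\osc_{M}u$, and $\|f^{3/(2k-2)}\|_{C^{2,1}(M)}$.
\end{theorem}

The difficulty lies in the negative third-order terms that appear when the logarithm of the largest eigenvalue $\lambda_{1}$ is differentiated twice.
They are usually handled by two separate arguments, according to the size of $\lambda_{n}/\lambda_{1}$ in \cite{HMW,DPZ,HZZ} and of $\lambda_{k}/\lambda_{1}$ in Chou-Wang \cite{CW} and Lyu \cite{Lyu}.
In \cite{Lyu}, each case rests on its own structural inequality for $\Gamma_{k}$ from \cite{CW}, and the threshold between the cases is adjusted to the weights in the auxiliary function.

We observe that, with $F_{i}=\partial\sigma_{k}/\partial\lambda_{i}$, the net coefficient of the $i$-th bad term is at most $\sqrt{kF_{1}F_{i}}$ on all of $\Gamma_{k}$.
The auxiliary function supplies good terms with coefficients $F_{1}$ and $F_{i}$, so the arithmetic-geometric mean inequality finishes the proof.
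The two cases, the two inequalities from \cite{CW}, and the specially adapted weights are no longer needed.

The same computation, together with one more algebraic lemma, handles the remaining values of $k$.

\begin{theorem}\label{small}
Theorem \ref{main} also holds for $k=2,3$ and $n\geq k$.
\end{theorem}

\par\vspace{2mm}
\textbf{Notation.}
We write $\Delta u=g^{i\bar j}u_{i\bar j}$, $|\nabla u|^{2}=g^{i\bar j}u_{i}u_{\bar j}$, and
\[
\theta:=1-\frac{3}{4(k-1)}.
\]
The letters $K,K_{0}$ stand for positive constants determined by $n$, $k$, $(M,\omega)$, and $\|f^{3/(2k-2)}\|_{C^{2,1}(M)}$ alone. The value of $K$ may change from line to line.
\par\vspace{2mm}

The algebraic facts are given in Section 2, and Theorem \ref{main} is proved in Section 3, using a calculus lemma verified in the Appendix (Section 5).
Section 4 proves Theorem \ref{small} and is not needed for Theorem \ref{main}.

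\section{Preliminaries}

Let $\lambda\in\Gamma_{k}$ with $\lambda_{1}\geq\dots\geq\lambda_{n}$.
We write $\sigma_{l;i}$ and $\sigma_{l;ij}$ for $\sigma_{l}(\lambda)$ with the indicated entries replaced by zero, with the conventions $\sigma_{0}=1$ and $\sigma_{l;ii}=0$.
Set
\[
F_{i}:=\sigma_{k-1;i},\qquad \cF:=\sum_{i}F_{i}=(n-k+1)\sigma_{k-1},\qquad
q(\xi):=\sum_{i,j}\sigma_{k-2;ij}\,\xi_{i}\overline{\xi_{j}}.
\]

We use three textbook facts; see \cite{HLP,Wang}.
The first consists of the elementary bounds
\[
\sigma_{k-2;ij}\geq0,\qquad 0<F_{1}\leq\dots\leq F_{n},\qquad |\lambda_{i}|\leq\sigma_{1}\leq n\lambda_{1}.
\]
The second is the concavity of $\sigma_{k}^{1/k}$ in $\Gamma_{k}$. Applied to the real and imaginary parts of $\xi\in\mathbb{C}^{n}$, it says that
\begin{equation}\label{concave}
q(\xi)\leq\Big(1-\frac1k\Big)\frac{|\sum_{i}F_{i}\xi_{i}|^{2}}{\sigma_{k}}.
\end{equation}
The third is Newton's inequality, in the weak form
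\begin{equation}\label{newton}
\sigma_{l}(x)\sigma_{l-2}(x)\leq\Big(1-\frac1l\Big)\sigma_{l-1}(x)^{2},\qquad x\in\mathbb{R}^{n},\ 2\leq l\leq n.
\end{equation}
By \eqref{newton}, the ratios $\sigma_{l}/\sigma_{l-1}$ decrease for $1\leq l\leq k$. Thus $\sigma_{k-1}/\sigma_{1}\geq(\sigma_{k}/\sigma_{k-1})^{k-2}$, which gives the familiar bound
\begin{equation}\label{trace}
\cF\geq\sigma_{k-1}\geq\lambda_{1}^{\frac{1}{k-1}}\sigma_{k}^{\frac{k-2}{k-1}}.
\end{equation}

The next lemma replaces the case analysis.
The algebra in it is known: bounds for $\sigma_{k-1;ij}$ by Newton's inequality go back to Lin-Trudinger \cite{LT}, and the identity in the proof is used by Guan-Ren-Wang \cite{GRW}.

\begin{lemma}\label{key}
For every $1\leq i\leq n$,
\[
F_{i}-\lambda_{1}\sigma_{k-2;1i}\leq\sqrt{kF_{1}F_{i}}.
\]
\end{lemma}

\begin{proof}
This is trivial for $i=1$.
For $i\geq2$, put $a=\sigma_{k-2;1i}$, $b=\sigma_{k-1;1i}$, and $c=\sigma_{k;1i}$. Then
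\[
F_{i}=\lambda_{1}a+b,\qquad F_{1}=\lambda_{i}a+b,\qquad \sigma_{k}=\lambda_{1}\lambda_{i}a+(\lambda_{1}+\lambda_{i})b+c.
\]
The quantity to be estimated is therefore $b$, and by \eqref{newton},
\[
F_{1}F_{i}=a\sigma_{k}+b^{2}-ac\geq b^{2}/k.\qedhere
\]
\end{proof}

\section{Complex $k$-Hessian equation}

The derivatives of $f$ enter only through the following lemma, proved in the Appendix.

\begin{lemma}\label{rhs}
Let $k\geq2$, $f>0$, and $f^{3/(2k-2)}\in C^{2,1}(M)$.
Every unit vector $e\in T^{1,0}M$ satisfies
\[
|f_{e}|\leq Kf^{\frac{k-2}{k-1}},\qquad f_{e\bar e}-\theta\frac{|f_{e}|^{2}}{f}\geq-Kf^{\frac{k-2}{k-1}}.
\]
\end{lemma}

Our auxiliary function has the general shape used by Chou-Wang \cite{CW} and Hou-Ma-Wu \cite{HMW}, with a weight quadratic in $u$ as in Sz\'ekelyhidi \cite{Sz}.
As in \cite{DPZ,Lyu}, the terms involving $f$ are absorbed by means of \eqref{trace}.

\begin{proof}[Proof of Theorem \ref{main}]
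Let $N:=\sqrt{k}$ and
\[
P:=|\nabla u|^{2},\qquad \beta:=\sup_{M}P+1,\qquad \varepsilon:=\frac{1}{8N\beta},\qquad v:=A+\sup_{M}u-u,
\]
where $A>0$ will be chosen below.
Let $x_{0}$ be a maximum point of the continuous function
\[
G:=\log\lambda_{\max}(W)+\varepsilon P+v^{2}.
\]
We have $\Delta u\leq n\lambda_{\max}(W)$ and $0\leq\varepsilon P+v^{2}\leq1+(A+\osc_{M}u)^{2}$ on $M$. Hence it is enough to show that $\lambda_{\max}(W(x_{0}))\leq C\beta$.

Take holomorphic normal coordinates at $x_{0}$ in which $W(x_{0})$ is diagonal, with entries $\lambda_{1}\geq\dots\geq\lambda_{n}$.
We use ordinary partial derivatives in these coordinates, so that all derivatives commute.
At $x_{0}$ we have $g_{i\bar j}=\delta_{ij}$ and $dg_{i\bar j}=0$, and the $g_{i\bar js\bar t}$ are bounded by the curvature of $\omega$.
Since $w_{1\bar1}/g_{1\bar1}\leq\lambda_{\max}(W)$ with equality at $x_{0}$, the $C^{2}$ function
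\[
H:=\ell+\varepsilon P+v^{2},\qquad\text{where }\ \ell:=\log(w_{1\bar1}/g_{1\bar1}),
\]
has a local maximum at $x_{0}$.
From now on we compute at $x_{0}$, and we write $L\phi:=\sum_{i}F_{i}\phi_{i\bar i}$.

We may assume that $\lambda_{1}\geq1+(2k)^{k-1}\sup_{M}f$.
Then \eqref{trace} and Lemma \ref{rhs} give
\begin{equation}\label{f}
2kf\leq\cF,\qquad |\nabla f|\leq K\cF,\qquad f_{1\bar1}-\theta\frac{|f_{1}|^{2}}{f}\geq-K\cF.
\end{equation}
Put $\xi_{i}:=w_{i\bar i1}$.
Differentiating $\sigma_{k}(W)=f$, with $\sigma_{k}$ written as a sum of principal minors, we get
\begin{align}
f_{s}&=\sum_{i}F_{i}w_{i\bar is}=\sum_{i}F_{i}u_{i\bar is},\label{d1}\\
f_{1\bar1}&=\sum_{i}F_{i}\big(w_{i\bar i1\bar1}-\lambda_{i}g_{i\bar i1\bar1}\big)+q(\xi)-\sum_{i,j}\sigma_{k-2;ij}|w_{i\bar j1}|^{2}.\label{d2}
\end{align}

We now apply $L$ to the three terms of $H$.
For the first, note that
\[
w_{i\bar11}=\lambda_{1}\ell_{i},\qquad \ell_{i\bar i}=\frac{w_{i\bar i1\bar1}}{\lambda_{1}}-|\ell_{i}|^{2}-g_{1\bar1i\bar i}.
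\]
Keeping only the terms with $j=1$ in the last sum of \eqref{d2}, we find
\begin{equation}\label{raw}
L\ell\geq\frac{f_{1\bar1}-q(\xi)}{\lambda_{1}}-\sum_{i}\big(F_{i}-\lambda_{1}\sigma_{k-2;1i}\big)|\ell_{i}|^{2}-K\cF.
\end{equation}
The assumption $k\geq4$, which is used only here, means that $1-1/k\leq\theta$.
So $q(\xi)\leq\theta|f_{1}|^{2}/f$ by \eqref{concave} and \eqref{d1}. By \eqref{f} and Lemma \ref{key}, it follows that
\begin{equation}\label{L1}
L\ell\geq-N\sum_{i}\sqrt{F_{1}F_{i}}\,|\ell_{i}|^{2}-K\cF.
\end{equation}
For the second term, let $D_{i}:=\sum_{s}\big(|u_{is}|^{2}+|u_{i\bar s}|^{2}\big)$.
By \eqref{d1} and \eqref{f},
\begin{equation}\label{L2}
LP\geq\sum_{i}F_{i}D_{i}+2\operatorname{Re}\sum_{s}f_{s}u_{\bar s}-KP\cF\geq\sum_{i}F_{i}D_{i}-K\beta\cF.
\end{equation}
For the third, $Lv=\sum_{i}F_{i}(1-\lambda_{i})=\cF-kf\geq\cF/2$ and $v\geq A$, whence
\begin{equation}\label{L3}
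L(v^{2})\geq2\sum_{i}F_{i}|u_{i}|^{2}+A\cF.
\end{equation}

It remains to absorb the sum in \eqref{L1}.
The equation $H_{i}=0$ reads $\ell_{i}=2vu_{i}-\varepsilon P_{i}$, and $|P_{i}|^{2}\leq2\beta D_{i}$ by the Cauchy-Schwarz inequality.
Using the arithmetic-geometric mean inequality and $F_{1}\leq F_{i}$, we obtain
\begin{equation}\label{amgm}
\begin{aligned}
N\sqrt{F_{1}F_{i}}\,|\ell_{i}|^{2}
&\leq N\sqrt{F_{1}F_{i}}\,\big(8v^{2}|u_{i}|^{2}+4\varepsilon^{2}\beta D_{i}\big)\\
&\leq\big(2F_{i}+8N^{2}v^{4}F_{1}\big)|u_{i}|^{2}+\frac{\varepsilon}{2}F_{i}D_{i}.
\end{aligned}
\end{equation}
Since $\varepsilon\beta\leq1$, the inequalities \eqref{L1}--\eqref{amgm} add up to
\[
0\geq LH\geq\frac{\varepsilon}{2}\sum_{i}F_{i}D_{i}-8N^{2}v^{4}\beta F_{1}+(A-K_{0})\cF,
\]
where $K_{0}$ does not depend on $A$.
Choose $A:=K_{0}$, discard the terms with $i\geq2$, and divide by $F_{1}>0$. This leaves
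\[
(\lambda_{1}-1)^{2}\leq D_{1}\leq128N^{3}(A+\osc_{M}u)^{4}\beta^{2}.
\]
Hence $\lambda_{1}\leq C\beta$, and \eqref{est} follows.
\end{proof}

\section{The cases $k=2$ and $k=3$}

For $k\leq3$ the constant in \eqref{concave} exceeds $\theta$.
It can be lowered at the price of a term in $\xi_{1}$.
The resulting inequality is an analogue of Guan-Li-Li \cite[Lemma 3.2]{GLL}, with $\lambda_{1}$ in the role of $\sigma_{1}$.

\begin{lemma}\label{improved}
In the notation of Section 2, suppose that $10n^{2}\sigma_{k}\leq\lambda_{1}\cF$.
Then, for all $\xi\in\mathbb{C}^{n}$,
\[
q(\xi)\leq\theta\frac{|\sum_{i}F_{i}\xi_{i}|^{2}}{\sigma_{k}}+13n\frac{F_{1}|\xi_{1}|^{2}}{\lambda_{1}}.
\]
\end{lemma}

\begin{proof}
We use two results of G{\aa}rding \cite{Ga}.
First, $\sum_{i}F_{i}\mu_{i}\geq0$ for $\mu\in\overline{\Gamma_{k}}$.
Second, for $\nu\in\Gamma_{k}$ and $\eta\in\mathbb{R}^{n}$ there are real numbers $m_{1}\leq\dots\leq m_{k}$ such that
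\[
\sigma_{k}(\nu+t\eta)=\sigma_{k}(\nu)\prod_{j=1}^{k}(1+tm_{j}).
\]
Moreover, $\eta-s\nu\in\overline{\Gamma_{k}}$ if and only if $s\leq m_{1}$, and $s\nu-\eta\in\overline{\Gamma_{k}}$ if and only if $s\geq m_{k}$.

We claim that
\begin{equation}\label{dual}
\sum_{i}F_{i}\mu_{i}+n^{-2}\cF\mu_{1}\geq0\qquad\text{for all }\mu\in\overline{\Gamma_{k}}.
\end{equation}
This is clear when $\mu_{1}\geq0$. By continuity and scaling, we may therefore take $\mu\in\Gamma_{k}$ with $\mu_{1}=-1$, which forces $k<n$.
Let $\nu=(0,\mu_{2},\dots,\mu_{n})\in\Gamma_{k}$ and $\eta=(0,1,\dots,1)\in\overline{\Gamma_{k}}$.
The corresponding $m_{j}$ are nonnegative. Since $\sigma_{k}(\nu)-\sigma_{k-1}(\nu)=\sigma_{k}(\mu)>0$, they satisfy
\[
\sum_{j}m_{j}=(n-k)\frac{\sigma_{k-1}(\nu)}{\sigma_{k}(\nu)}\leq n-2.
\]
Thus $(n-2)\nu-\eta\in\overline{\Gamma_{k}}$. Pairing this vector with $(F_{1},\dots,F_{n})$ and using $F_{1}\leq\cF/n$ gives
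\[
(n-2)\sum_{i}F_{i}\mu_{i}\geq\cF-(n-1)F_{1}\geq\cF/n,
\]
which proves \eqref{dual}.

It suffices to prove the lemma for real $\xi$ with $a:=\sum_{i}F_{i}\xi_{i}/\sigma_{k}\geq0$.
Now let $m_{j}$ be the numbers attached to $(\nu,\eta)=(\lambda,\xi)$, and put $Q:=\sum_{j}m_{j}^{2}$.
Comparing the coefficients of $t$ and $t^{2}$ shows that $a=\sum_{j}m_{j}$ and $q(\xi)=\sigma_{k}\cdot(a^{2}-Q)$.
Applying \eqref{dual} to $\xi-m_{1}\lambda$ yields
\[
m_{1}\leq\frac{\sigma_{k}a+n^{-2}\cF\xi_{1}}{k\sigma_{k}+n^{-2}\cF\lambda_{1}}\leq\frac{a}{10}+\frac{|\xi_{1}|}{\lambda_{1}}.
\]
On the other hand, $a-m_{1}=\sum_{j\geq2}m_{j}\leq\sqrt{(k-1)Q}$. Hence
\[
\frac{81}{100}a^{2}\leq\Big(\sqrt{(k-1)Q}+\frac{|\xi_{1}|}{\lambda_{1}}\Big)^{2}\leq\frac{14}{13}\Big((k-1)Q+13\frac{\xi_{1}^{2}}{\lambda_{1}^{2}}\Big).
\]
As $\frac{81}{100}\cdot\frac{13}{14}>\frac34$, we conclude that $q(\xi)\leq\theta\sigma_{k}a^{2}+13\sigma_{k}\xi_{1}^{2}/\lambda_{1}^{2}$.
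Finally, $\sigma_{l;1}>0$ for $0\leq l<k$, so \eqref{newton} gives $\sigma_{k;1}/\sigma_{k-1;1}\leq\sigma_{1;1}$.
Therefore $\sigma_{k}=\lambda_{1}F_{1}+\sigma_{k;1}\leq\sigma_{1}F_{1}\leq n\lambda_{1}F_{1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Follow Section 3 with $N:=\sqrt{k}+13n$, assuming in addition, as we may, that $\lambda_{1}\geq10n^{2}$.
Since $f\leq\cF$ by \eqref{f}, Lemma \ref{improved} applies. As $\xi_{1}=\lambda_{1}\ell_{1}$, it gives
\[
\frac{f_{1\bar1}-q(\xi)}{\lambda_{1}}\geq-K\cF-13nF_{1}|\ell_{1}|^{2}.
\]
Thus \eqref{raw} and Lemma \ref{key} again imply \eqref{L1}, and the rest of the proof is unchanged.
\end{proof}

\section{Appendix}

With any coefficient smaller than $1/2$ in place of $1/2$, inequality \eqref{half} below is due to Lyu \cite[Lemma 2.1]{Lyu0}.
A single choice of step in Taylor's formula gives the endpoint.

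\begin{proof}[Proof of Lemma \ref{rhs}]
Write $f=h^{p}$, where $p:=(2k-2)/3$.
Let $\gamma:\mathbb{R}\to M$ be a unit-speed geodesic.
The function $\phi:=h\circ\gamma$ is positive, and $\phi''$ has a Lipschitz constant $B\leq K$.
We claim that, at $0$,
\begin{equation}\label{half}
\phi''-\frac12\frac{\phi'^{2}}{\phi}\geq-\Big(2+\frac{B}{3}\Big)\phi^{1/3}.
\end{equation}
After reversing $\gamma$ if necessary, $\phi'(0)\leq0$.
For $s>0$, Taylor's formula at $0$ gives
\[
0<2s^{2}\phi(1/s)\leq2\phi s^{2}+2\phi's+\phi''+\frac{B}{3s}
=\phi''-\frac{\phi'^{2}}{2\phi}+2\phi\cdot\Big(s+\frac{\phi'}{2\phi}\Big)^{2}+\frac{B}{3s}.
\]
The choice $s=\phi^{-1/3}-\phi'/(2\phi)\geq\phi^{-1/3}$ proves \eqref{half}.

Now write $e=X-\sqrt{-1}\,Y$ with $X$ real and $Y=JX$.
Since $\omega$ is K\"ahler, $h_{e\bar e}=\nabla^{2}h(X,X)+\nabla^{2}h(Y,Y)$, while $|h_{e}|^{2}=(Xh)^{2}+(Yh)^{2}$.
Adding \eqref{half} for the directions of $X$ and $Y$, we get
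\[
h_{e\bar e}-\frac{|h_{e}|^{2}}{2h}\geq-Kh^{1/3}.
\]
As $h$ and $h_{e\bar e}$ are bounded, this also shows that $|h_{e}|\leq Kh^{1/2}\leq Kh^{1/3}$.
Since $\theta=1-1/(2p)$, we have
\[
|f_{e}|=ph^{p-1}|h_{e}|,\qquad f_{e\bar e}-\theta\frac{|f_{e}|^{2}}{f}=ph^{p-1}\Big(h_{e\bar e}-\frac{|h_{e}|^{2}}{2h}\Big).
\]
Both assertions now follow from $h^{p-2/3}=f^{(k-2)/(k-1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. \textbf{54} (2001), 1029--1064.

\bibitem{DK} S. Dinew and S. Ko{\l}odziej, \emph{Liouville and Calabi-Yau type theorems for complex Hessian equations}, Amer. J. Math. \textbf{139} (2017), 403--415.

\bibitem{DPZ} S. Dinew, S. Pli\'s, and X. Zhang, \emph{Regularity of degenerate Hessian equations}, Calc. Var. Partial Differential Equations \textbf{58} (2019); arXiv:1805.05761.

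\bibitem{Ga} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{GLL} P. Guan, J. Li, and Y. Y. Li, \emph{Hypersurfaces of prescribed curvature measure}, Duke Math. J. \textbf{161} (2012), 1927--1942.

\bibitem{GRW} P. Guan, C. Ren, and Z. Wang, \emph{Global $C^{2}$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. \textbf{68} (2015), 1287--1325.

\bibitem{GS} B. Guo and J. Song, \emph{Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{HMW} Z. Hou, X.-N. Ma, and D. Wu, \emph{A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. \textbf{17} (2010), 547--561.

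\bibitem{HZZ} L. Huang, J. Zhang, and X. Zhang, \emph{A second-order estimate linear in the gradient for complex Hessian equations}, arXiv:2611.11176.

\bibitem{LT} M. Lin and N. S. Trudinger, \emph{On some inequalities for elementary symmetric functions}, Bull. Austral. Math. Soc. \textbf{50} (1994), 317--326.

\bibitem{Lyu0} Y. Lyu, \emph{On the Dirichlet problem for the degenerate $k$-Hessian equation}, arXiv:2511.09205.

\bibitem{Lyu} Y. Lyu, \emph{Second-order estimates for degenerate complex $k$-Hessian and Christoffel-Minkowski equations}, arXiv:2603.00561.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. \textbf{109} (2018), 337--378.

\bibitem{Wang} X.-J. Wang, \emph{The $k$-Hessian equation}, in: Geometric Analysis and PDEs, Lecture Notes in Math. \textbf{1977}, Springer, 2009, 177--252.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

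\end{thebibliography}

\end{document}
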